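# Ginibre inequalities for inverse powers of all stable polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam proved the padded general Ginibre inequalities for $P^{-\eta}$ when $P$ is a real symmetric determinantal polynomial and $2\eta$ is a positive integer. We prove them for every homogeneous stable polynomial and every real $\eta$ above a threshold depending only on the degree and the number of variables. This characterizes stability. For determinants of a given size we find the exact set of admissible exponents. We also disprove the $O(N)$ case of Abdesselam's coefficient-wise GKS conjecture.

## 1. Introduction

Throughout, $\eta>0$, and $P$ is a real homogeneous polynomial of degree $d\ge1$ in $n$ variables that is positive on $(0,\infty)^n$. A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane.

Given a homomorphism $\rho:\mathbb Z^n\to(\mathbb Z/2\mathbb Z)^L$, call the elements of its kernel *even*. We say that $P^{-\eta}$ satisfies the *padded general Ginibre inequalities* (PGG) if
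$$\sum_{\substack{\alpha,\beta\in\mathbb N^m\\ \alpha+\beta=\mathbf 1}}\mathbb 1\{\alpha V\text{ even}\}\,\varepsilon^\beta\,P(u+\alpha V)^{-\eta}P(u+\beta V)^{-\eta}\ge0\tag{1}$$
for all $\rho$, all $m\ge0$, all $V\in\mathbb N^{m\times n}$ with $\mathbf 1V$ even, all $\varepsilon\in\{\pm1\}^m$, and all even $u\in\mathbb N_{>0}^n$. These inequalities were introduced in [1] and generalize those of Ginibre [7].

### Previous results

The main theorem of Abdesselam [1, Theorem 2.3] gives PGG for $\eta\in\frac12\mathbb N_{>0}$ and
$$P(x)=\det(x_1A_1+\dots+x_nA_n),\tag{2}$$
where the $A_j$ are real symmetric positive semidefinite $q\times q$ matrices with positive definite sum. Problem 3 of [1] asks whether all real $\eta>0$ are allowed. I know of no later improvement of this theorem.

More is known about complete monotonicity of $P^{-\eta}$ on $(0,\infty)^n$, which we show is a consequence of PGG. Put
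$$\mathcal W_q^{\mathbb R}=\tfrac12\mathbb N\cup[\tfrac{q-1}2,\infty),\qquad \mathcal W_q^{\mathbb C}=\mathbb N\cup[q-1,\infty).$$
Scott and Sokal [8] proved the following two statements, the second by means of Gindikin's theorem.

- **(SS1)** If $P^{-\eta}$ is completely monotone, then $P$ is stable [8, Corollary 2.3].
- **(SS2)** Suppose the positive semidefinite matrices in (2) span the real symmetric, respectively complex Hermitian, matrices. Then $P^{-\eta}$ is completely monotone exactly for $\eta\in\mathcal W_q^{\mathbb R}$, respectively $\eta\in\mathcal W_q^{\mathbb C}$ [8, Theorem 1.3].

Recently Wei [11] proved complete monotonicity for every stable $P$ and every $\eta\ge4096n^2$. These results do not address the bilinear inequalities (1).

### New results

**Theorem 1.** *For all $n,d$ there is $\eta_0(n,d)<\infty$ such that $P^{-\eta}$ satisfies PGG for every stable $P$ of degree $d$ in $n$ variables and every real $\eta\ge\eta_0(n,d)$. Conversely, if $P^{-\eta}$ satisfies PGG for one $\eta>0$, then $P$ is stable.*

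This covers, for example, the basis polynomial of the Vámos matroid, which is stable although none of its powers has the form (2) [4]. The threshold must grow with $n$, because complete monotonicity for $P=\sum_{i<j}x_ix_j$ requires $\eta\ge(n-2)/2$ [8, Corollary 1.10]. Our proof gives no explicit value of $\eta_0$, and we do not know whether the dependence on $d$ is needed.

The first assertion extends to inhomogeneous stable polynomials with nonnegative coefficients, with threshold $\eta_0(n+1,d)$, since their homogenizations are stable [2].

**Theorem 2.** *Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, and let $P$ be given by (2), with positive semidefinite Hermitian $q\times q$ matrices over $\mathbb F$ whose sum is positive definite. Then $P^{-\eta}$ satisfies PGG for all positive $\eta\in\mathcal W_q^{\mathbb F}$. If the $A_j$ span the Hermitian matrices over $\mathbb F$, then PGG fails for every other $\eta>0$.*

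This settles the exponent question in Problem 3 of [1]. The spanning condition holds over $\mathbb R$ for the Kirchhoff polynomial of the complete graph on $q+1$ vertices.

Section 6, which is independent of the rest, shows that Conjecture 1.1 of [1] is false for the $O(N)$ model for every $N\ge3$.

## 2. Reduction to Taylor coefficients

For $x\in(0,\infty)^n$ put $F_x(y)=\big(P(x+y)P(x-y)\big)^{-\eta}$. The Hirota bilinear positivity condition of [1] is:

**(H)** For every $x\in(0,\infty)^n$, all Taylor coefficients of $F_x$ at $0$ are nonnegative.

**Proposition 3.** *(a) PGG implies that $P^{-\eta}$ is completely monotone. (b) If $P$ is stable, then (H) implies PGG.*

*Proof.* (a) Take $\rho$ trivial. By homogeneity and continuity, (1) holds for all real $u>0$ and $V\ge0$. Take all $\varepsilon_i=-1$, and append to $V$ the row $t\mathbf 1$ with sign $(-1)^m$. The two placements of the new row contribute equally, so
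$$\sum_{\alpha+\beta=\mathbf 1}(-1)^{|\beta|}P(t\mathbf 1+u+\alpha V)^{-\eta}P(u+\beta V)^{-\eta}\ge0 .$$
Multiply by $P(t\mathbf 1)^\eta$ and let $t\to\infty$. This gives $\sum_\beta(-1)^{|\beta|}P(u+\beta V)^{-\eta}\ge0$. Now replace $V$ by $hV$, divide by $h^m$, and let $h\downarrow0$.

(b) Put $x=u+\frac12\mathbf 1V$ and $s=\alpha-\beta\in\{\pm1\}^m$, so that $s_i=(-1)^{\beta_i}$. The product of the two powers in (1) is $F_x(\frac12sV)$.

A homogeneous stable polynomial has no zero with all real parts positive. Hence the Taylor series of $F_x$ converges on the polydisc $|y_j|<x_j$, which contains $\frac12sV$. By (H), the function $s\mapsto F_x(\frac12sV)$ is a nonnegative combination of characters of $\{\pm1\}^m$.

The factor $\varepsilon^\beta$ is a character. The factor $\mathbb 1\{\alpha V\text{ even}\}=\mathbb 1\{\beta V\text{ even}\}$ is the indicator of a subgroup, hence an average of characters. Every character has nonnegative sum, so (1) follows. ∎

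Part (a), together with (SS1) and (SS2), proves the converse assertions of Theorems 1 and 2. It remains to prove (H) in each case.

## 3. Proof of Theorem 2

The polynomial (2) is stable. Put $A=\sum x_jA_j$, $B_j=A^{-1/2}A_jA^{-1/2}$ and $Y=\sum y_jB_j$. Then
$$P(x)^{2\eta}F_x(y)=\det(1-Y^2)^{-\eta}=\exp\Big(2\eta\sum_{h\ge1}\frac{\operatorname{tr}Y^{2h}}{2h}\Big).$$
Derivatives of odd order vanish at $0$. A derivative of order $2k$ is a multilinear form evaluated on $2k$ of the matrices $B_j$, with repetitions allowed. It therefore suffices to evaluate this form on rank one matrices $v_1v_1^*,\dots,v_{2k}v_{2k}^*$. The value is
$$\Sigma=\sum_\pi(2\eta)^{\operatorname{cyc}\pi}\prod_{j=1}^{2k}v_j^*v_{\pi(j)},$$
where $\pi$ runs over the permutations of $[2k]$ whose cycles all have even length.

*Real case.* Colour the edges of each cycle alternately, starting from its least element. This is a bijection onto ordered pairs $(\alpha,\beta)$ of perfect matchings. Thus $\Sigma=\psi^*G(2\eta)\psi$, where
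$$\psi_\alpha=\prod_{ij\in\alpha}v_i^*v_j,\qquad G(t)_{\alpha\beta}=t^{\#\text{components of }\alpha\cup\beta}.$$

*Complex case.* The factor $2^{\operatorname{cyc}\pi}$ counts the sets $S$ with $\pi(S)=S^c$. For fixed $S$, encode $\pi$ by the bijections $\alpha=\pi|_S$ and $\beta=\pi^{-1}|_S$ from $S$ to $S^c$. Thus $\Sigma$ is a sum over $S$ of terms $\psi^*G(\eta)\psi$, where
$$\psi_\alpha=\prod_{j\in S}v_j^*v_{\alpha(j)},\qquad G(t)_{\alpha\beta}=t^{\operatorname{cyc}(\beta^{-1}\alpha)}.$$

The spectra of both matrices are known; see [12, §§2–3], which credits Jucys, Collins and Collins–Matsumoto. One has $G(t)=\sum_{\lambda\vdash k}c_\lambda(t)\Pi_\lambda$, with mutually orthogonal projections $\Pi_\lambda$ that do not depend on $t$. In the real and complex cases respectively,
$$c_\lambda(t)=\prod_{(i,j)\in\lambda}(t+2j-1-i),\qquad c_\lambda(t)=\prod_{(i,j)\in\lambda}(t+j-i).$$

For a positive integer $t$, $G(t)$ is the Gram matrix of the pairing tensors in $(\mathbb C^t)^{\otimes2k}$, so it is positive semidefinite.

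Moreover, $\psi$ is the list of inner products of one tensor with the pairing tensors in $(\mathbb C^q)^{\otimes2k}$. Hence $\psi$ lies in the range of $G(q)$, and $\Pi_\lambda\psi=0$ whenever $\lambda$ has more than $q$ rows. For all other $\lambda$ we have $c_\lambda(t)\ge0$ when $t\ge q-1$.

Therefore $\Sigma\ge0$ for $\eta\in\mathcal W_q^{\mathbb F}$. ∎

## 4. Three lemmas on stable polynomials

We prove Theorem 1 by a saddle point argument, with tails controlled as in [11]. The new difficulty is that a Taylor coefficient of $F_x$ is a signed sum of contour integrals, and these can cancel to arbitrary precision. The lemmas below let us compare that sum, with small *relative* error, to a correlation of a ferromagnetic Ising model.

### Standard facts

We use the following facts [3, 5, 10]. Each of these operations sends stable polynomials to stable polynomials or to zero:

- taking products, or taking the multiaffine part;
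- negating all variables;
- substituting $y+\sum t_bu_b$, with $y$ real and $u_b\ge0$;
- $f\mapsto\partial_uf+\gamma f$, with $u\ge0$ and $\gamma\in\mathbb R$.

A multiaffine stable $f$ satisfies the Rayleigh inequality $f_if_j\ge ff_{ij}$ at all real points. Subscripts on such functions denote partial derivatives.

A homogeneous $H$ is *hyperbolic* with respect to $v$ if $H(v)\neq0$ and $H$ is real-rooted on every real line with direction $v$. By Gårding's theorem [6], the component of $\{H\ne0\}$ containing $v$ is then a convex cone, and $H$ is hyperbolic with respect to each of its points. This has the following consequence.

**(R)** *If $f$ is stable and has no zero on $y+[0,\infty)^k$, then $f$ is real-rooted on every real line through $y$.*

Indeed, assume $y=0$. The top-degree part of $f$ is stable by Hurwitz's theorem, so the homogenization of $f$ is hyperbolic with respect to $(0,\mathbf 1)$. It has no zero on the segment from $(0,\mathbf 1)$ to $(1,0)$. Hence it is hyperbolic with respect to $(1,0)$, which is (R).

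### Notation

Let $P$ be stable and $x\in(0,\infty)^n$. Let $v_1,\dots,v_k$ be standard basis vectors of $\mathbb R^n$, with repetitions allowed. Put
$$p(y)=\frac{P(x-\sum y_jv_j)}{P(x)},\quad R(y)=p(y)p(-y),\quad\Phi=-\log p,\quad\phi=-\log R .$$
Let $\mathcal C$ be the set of $y\in\mathbb R^k$ for which $x-\sum y_jv_j$ lies in the hyperbolicity cone of $P$ containing the positive orthant. It is open, convex and closed under decreasing coordinates. The stable polynomial $p$ is positive on $\mathcal C$ and vanishes on its boundary.

Put $\mathcal C_+=\mathcal C\cap(0,\infty)^k$. For $y\in\mathcal C_+$, the box $[-y,y]$ lies in $\Omega=\mathcal C\cap(-\mathcal C)$. We write $y_A$ for $y$ with the coordinates outside $A$ set to zero.

For $y\in\mathcal C$ and real $\xi$, we have $p(y+t\xi)=p(y)\prod_{j=1}^d(1-t\lambda_j)$ with real $\lambda_j$. These are nonnegative if $\xi\ge0$, and they lie in $[-1,1]$ if $y\pm\xi\in\mathcal C$. Thus $\Phi$ is convex, $\Phi_j\ge0$, $\Phi_{jj}\le\Phi_j^2$, and
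$$y\pm\xi\in\mathcal C\ \Longrightarrow\ |\partial_\xi\Phi(y)|\le d,\quad\partial_\xi^2\Phi(y)\le d,\quad p(y+\xi)\le2^dp(y).\tag{3}$$
The same factorization shows that $\phi$ extends holomorphically to $\Omega+\mathrm i\mathbb R^k$. With $\|\xi\|_y^2=\partial_\xi^2\phi(y)$, it gives
$$\begin{gathered}\operatorname{Re}\phi(y+\mathrm i\xi)\le\phi(y)-\tfrac12\log(1+\|\xi\|_y^2),\\ \big|\phi(y+\mathrm i\xi)-\phi(y)-\mathrm i\,\partial_\xi\phi(y)+\tfrac12\|\xi\|_y^2\big|\le\|\xi\|_y^3 .\end{gathered}\tag{4}$$

In this section, $C$ denotes constants depending only on $d$ and the numbers of variables.

### Higher derivatives are controlled by pairs

**Lemma 4.** *Let $f(t)=\Phi(y+\sum_{b=1}^rt_bu_b)$ with $u_b\ge0$. Wherever the argument lies in $\mathcal C$, the following hold.*

*(a) For distinct $b,c,h$, we have $f_{bc}\ge0$ and $f_{bch}^2\le4f_{bc}f_{bh}f_{ch}$.*

*(b) For nonempty $S\subset[r]$ of even size, $|\partial_Sf|\le C\sum_\Gamma\prod_{bc\in\Gamma}f_{bc}$, where $\Gamma$ runs over the perfect matchings of $S$.*

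Part (b) is a quantitative relative of Brändén's exchange property for supports [3].

*Proof.* We may work at $t=0$.

(a) Keep three variables, adding $u_3=0$ if necessary. The multiaffine part of the stable polynomial $e^{f(0)-f(t)}\prod_b(1+f_b(0)t_b)$ is
$$1-\sum_{b<c}f_{bc}t_bt_c-f_{123}t_1t_2t_3 .$$
Its Rayleigh inequality at $(0,0,t)$ reads $f_{12}+f_{123}t+f_{13}f_{23}t^2\ge0$ for all real $t$. Both claims follow.

(b) The polynomial $Q(t)=e^{2f(0)-f(t)-f(-t)}$ is even and stable. Let $\gamma_S$ be its coefficient of $\prod_{b\in S}t_b$. Then $\gamma_\emptyset=1$ and $\gamma_{bc}=-2f_{bc}$.

Suppose $\gamma_S\ne0$ and, say, $1\in S$. In the multiaffine part of $Q$, put $t_b=0$ for $b\notin S$, and $t_b=s_bt$ for $b\in S\setminus\{1\}$, where $s_b>0$. We obtain a stable polynomial $Q^0(t)+t_1Q^1(t)$ with
$$Q^0(0)=1,\qquad \deg Q^0\le|S|-2,\qquad \deg Q^1=|S|-1 .$$
The real rational function $g=-Q^1/Q^0$ maps the upper half-plane into its closure. Hence $g(t)=\alpha t+\beta+\sum_j\omega_j/(\pi_j-t)$, with $\alpha,\omega_j\ge0$ and real $\pi_j\neq0$. It follows that $\deg Q^0=|S|-2$ and $0\le\alpha\le g'(0)$. Computing both sides gives
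$$|\gamma_S|\le\Big(\sum_{b\in S\setminus\{1\}}|\gamma_{1b}|s_b\Big)\Big(\sum_{b\in S\setminus\{1\}}|\gamma_{S\setminus\{1,b\}}|/s_b\Big).$$
Taking the infimum over the $s_b$ gives $|\gamma_S|^{1/2}\le\sum_b|\gamma_{1b}\gamma_{S\setminus\{1,b\}}|^{1/2}$.

By induction, $|\gamma_S|$ satisfies the bound in (b). Finally, $2\partial_Sf(0)=-\partial_S\log Q(0)$ is a fixed linear combination of products $\prod\gamma_B$ over partitions of $S$ into even sets $B$. ∎

In particular $\Phi_{ij}\ge0$ on $\mathcal C$ and $\phi_{ij}\ge0$ on $\Omega$, for all $i,j$.

Given numbers $K_{bc}=K_{cb}\in[0,1]$ and a set $S\subset[r]$, define
$$w(S)=\max_\Gamma\prod_{bc\in\Gamma}K_{bc},\qquad D_{bc}=\sum_{h\ne b,c}w(bh)w(hc).\tag{5}$$
Here $\Gamma$ runs over the simple graphs on $[r]$ whose set of odd-degree vertices is $S$, and $w(S)=0$ if $|S|$ is odd. We have $w\le1=w(\emptyset)$. Taking symmetric differences of graphs gives $w(S\triangle S')\ge w(S)w(S')$.

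**Lemma 5.** *Let $f$ be as in Lemma 4, with argument in $\mathcal C$ for all $t\in[0,1]^r$. Let $I_{bc}=\int_0^1\!\int_0^1f_{bc}\,dt_b\,dt_c$, which is a function of the other coordinates. Suppose that $I_{bc}\le K_{bc}<(4r)^{-2}$ everywhere, for all $b\neq c$. Then:*

*(a) $\int_{[0,1]^S}|\partial_Sf|\,dt_S\le Cw(S)$ for nonempty even $S$ and all values of the other coordinates;*

*(b) $\max I_{bc}\le2\min I_{bc}+CD_{bc}$.*

*Proof.* Let $f^*_{bc}(t_b,t_c)$ be the maximum of $f_{bc}$ over the other coordinates, and put $\beta_{bc}=(\iint f_{bc}^*)^{1/2}$.

By Lemma 4(a), $|\partial_h\sqrt{f_{bc}+\delta}|\le\sqrt{f_{bh}f_{ch}}$ for every $\delta>0$. Change the other coordinates one at a time, apply Cauchy–Schwarz, and let $\delta\to0$. For every $t$ this gives
$$\sqrt{f_{bc}^*(t_b,t_c)}\le\sqrt{f_{bc}(t)}+\sum_{h\ne b,c}\Big(\int_0^1 f^*_{bh}(t_b,s)\,ds\int_0^1 f^*_{ch}(t_c,s)\,ds\Big)^{1/2}.$$
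Taking $L^2$ norms in $(t_b,t_c)$, we obtain
$$\beta_{bc}\le\sqrt{\min I_{bc}}+\sum_{h\ne b,c}\beta_{bh}\beta_{hc}.\tag{6}$$

Thus $\beta=\max\beta_{bc}$ satisfies $\beta<1/(4r)+r\beta^2$, which excludes $\beta=1/(2r)$. The same holds on every smaller cube $[0,s]^r$. The corresponding $\beta$ is continuous in $s$ and vanishes at $s=0$. Hence $\beta<1/(2r)$.

By (6), either $\beta_{bc}\le r\sqrt{K_{bc}}$, or $0<\beta_{bc}\le r\beta_{bh}\beta_{hc}$ for some $h$. In the second case both $\beta_{bh}$ and $\beta_{hc}$ exceed $\beta_{bc}$. Induction over the pairs, in decreasing order of $\beta_{bc}$, gives $\beta_{bc}^2\le Cw(bc)$.

Now (b) follows from (6). By Lemma 4(b), the integral in (a) is at most $C\sum_\Gamma\prod_{bc\in\Gamma}\beta_{bc}^2\le Cw(S)$. ∎

### A Harnack inequality in reciprocal coordinates

Let $y\in\mathcal C$ have positive coordinates on a set $A$. Let $\xi$ be real and supported on $A$, and put $\theta_j=\xi_j/y_j$ for $j\in A$. Let $y[\xi]$ be obtained from $y$ by replacing $y_j$ with $y_j/(1-\theta_j)$ for $j\in A$. Define a Euclidean norm by
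$$\mu_y(\xi)^2=d\sum_{j\in A}\theta_j^2+\frac{d^2}{dt^2}\Phi(y[t\xi])\Big|_{t=0}=\partial_\xi^2\Phi(y)+\sum_{j\in A}\big(d+2y_j\Phi_j(y)\big)\theta_j^2 .$$
Call $\varrho>0$ *admissible* if, for all real $|t|<\varrho$, every $1-t\theta_j$ is positive and $y[t\xi]\in\mathcal C$.

**Lemma 6.** *(a) If $\xi\neq0$, then $1/\mu_y(\xi)$ is admissible. Every admissible $\varrho$ satisfies $\mu_y(\xi)\le C/\varrho$.*

*(b) Let $u\ge0$ and $g=\partial_u\Phi$, and put*
$$G^\pm(t)=\pm\big(g(y_{A^c}\pm y[t\xi]_A)-g(y_{A^c})\big).$$
*If $\varrho$ is admissible, then these rational functions satisfy $|G^\pm(t)|\le CG^\pm(0)$ for all complex $|t|\le\varrho/2$.*

*Proof.* Let $\mathcal D=\{s\in(0,\infty)^A:y_{A^c}+s\in\mathcal C\}$. Let $f$ be a stable polynomial of degree at most $d$ with no zero on $\mathcal D$. Then $\prod_{j\in A}s_j^d\cdot f\big((y_j/s_j)_{j\in A}\big)$ is stable and has no zero on $[1,\infty)^A$. By (R), the polynomial
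$$q_f(t)=\prod_{j\in A}(1-t\theta_j)^d\,f(y[t\xi]_A)$$
is real-rooted. Its degree is at most $kd$. If $\varrho$ is admissible, it has no root in $(-\varrho,\varrho)$. Therefore $1/C\le|q_f(t)/q_f(0)|\le C$ for complex $|t|\le\varrho/2$.

(a) Take $f(s)=p(y_{A^c}+s)$. Then $\mu_y(\xi)^2=-(\log q_f)''(0)$ is the sum of the inverse squares of the roots of $q_f$. Also $|\theta_j|\le\mu_y(\xi)$, and $p$ vanishes on $\partial\mathcal C$. Both claims follow.

(b) The function $s\mapsto\pm(g(y_{A^c}\pm s)-g(y_{A^c}))$ is nonnegative and nondecreasing on $\mathcal D$. If it vanishes at a point of $\mathcal D$, it vanishes on an open box, hence identically, and there is nothing to prove.

Otherwise it is, up to sign, the quotient of the stable polynomials $\big(\partial_up+g(y_{A^c})p\big)(y_{A^c}\pm s)$ and $p(y_{A^c}\pm s)$. Neither has a zero on $\mathcal D$. Apply the bound on $q_f$ to both. ∎

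## 5. Proof of Theorem 1

Suppose no threshold exists for some $n,d$. By Proposition 3(b), there is a sequence of data $(P,x,\eta,a)$ with $P$ stable, $\eta\to\infty$ and $[y^a]F_x<0$. We suppress the sequence index. From now on, constants $C$ are independent of this index, and assertions hold for all sufficiently large indices.

### Step 1. A contour integral

Pass to a subsequence on which each $a_j$ is constant or tends to infinity. If $a_j$ is constant, replace $y_j$ by a sum of $a_j$ new variables. In the notation of Section 4, with fixed $k$ and $l$, we then have
$$[y^a]e^{\eta\phi}<0,\qquad a_1,\dots,a_l\to\infty,\qquad a_{l+1}=\dots=a_k=1 .$$
Replace the derivatives in the last $k-l$ variables by central differences with step $\epsilon>0$. Choose $\epsilon$, depending on the index, so small that the result is still negative and $\epsilon(e_{l+1}+\dots+e_k)\in\mathcal C$.

The set $\mathcal C_+$ is bounded. Otherwise some $p(te_j)$ would have no real root, so that $\Phi_j(0)=0$. Since $\Phi_j$ is nonnegative and nondecreasing, it would vanish on the negative orthant and hence identically. The coefficient would then be zero.

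Let $z$ minimize $\eta\phi(y)-\sum_{j\le l}(a_j+1)\log y_j$ over those $y\in\mathcal C_+$ with $y_j=\epsilon$ for $j>l$. The function tends to infinity at the boundary, so $z$ exists and
$$z_j\phi_j(z)=m_j:=(a_j+1)/\eta\qquad(j\le l).\tag{7}$$

If $f$ is bounded and holomorphic on the strip $|\operatorname{Re}y|\le z_j$ and $a_j\ge1$, then Cauchy's formula gives
$$[y^{a_j}]f=\frac1{2\pi}\int_{\mathbb R}\big(f(\zeta)+(-1)^{a_j}f(-\zeta)\big)\zeta^{-a_j-1}d\xi,\qquad\zeta=z_j+\mathrm i\xi .$$
By (4), we may apply this in each of the first $l$ variables. For $\xi\in\Xi=\mathbb R^l\times\{0\}$, write
$$\theta_j=\xi_j/z_j,\qquad\zeta=z+\mathrm i\xi,\qquad\Pi(\xi)=\prod_{j\le l}(1+\mathrm i\theta_j)^{-a_j-1}.$$
With sign vectors acting coordinatewise, we obtain
$$\int_\Xi\Pi(\xi)\sum_{\sigma\in\{\pm1\}^k}\sigma^ae^{\eta(\phi(\sigma\zeta)-\phi(z))}\,d\xi<0.\tag{8}$$
If $l=0$, the integral means evaluation at $0$. We shall contradict (8).

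### Step 2. Blocks

Let $A,B\subset[k]$ be disjoint, let $y\in\mathcal C_+$, and let $v\in[-y,y]$ be supported off $A\cup B$. Put
$$I_{A,B}(y;v)=\sum_{\alpha,\beta=\pm1}\alpha\beta\,\Phi(\alpha y_A+\beta y_B+v).$$
Since $\Phi_{ij}\ge0$, such mixed differences are nonnegative, and they increase when the two order intervals are enlarged. In particular $I_{A,B}(y;v)\le I_{A,A^c}(y;0)$.

Identify a sign vector $\sigma$ with $A=\{j:\sigma_j=1\}$, and put
$$E(\sigma)=E(A)=\phi(z)-\phi(\sigma z)=I_{A,A^c}(z;0)\ge0 .$$
Then $E(A^c)=E(A)$. Since $\phi_{ij}\ge0$, we also have $E(A\cup A')+E(A\cap A')\le E(A)+E(A')$.

Pass to a subsequence on which each $\eta E(A)$ is bounded or tends to infinity. The sets for which it is bounded form a Boolean algebra. Call its atoms $B_1,\dots,B_r$ the *blocks*, and write $y_{(b)}$ for $y_{B_b}$.

Let $\mathbb G\cong\{\pm1\}^r$ be the group of sign vectors that are constant on blocks. Then $\eta E(\sigma)$ is bounded for $\sigma\in\mathbb G$ and tends to infinity otherwise. There is a set $T\subset[r]$ such that $\tau^a=\tau^T:=\prod_{b\in T}\tau_b$ for all $\tau\in\mathbb G$.

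### Step 3. Comparison of norms

Define the following norms on $\Xi$:
$$M(\xi)=\sum_b\mu_z(\xi_{(b)}),\qquad N_\sigma(\xi)^2=\|\sigma\xi\|_{\sigma z}^2+\sum_{j\le l}m_j\theta_j^2,\qquad|\xi|_*=\sqrt\eta\,N_{\mathbf 1}(\xi).$$
We claim that, uniformly in $\xi$,
$$M(\xi)\le o(1)|\xi|_*,\qquad N_{\mathbf 1}(\xi)\le Ce^{CE(\sigma)}N_\sigma(\xi).\tag{9}$$

First apply Lemma 6 to $\xi_A$, with $y=z_A+sz_{A^c}$ for $s\in[-1,1]$ and $u=z_{A^c}$. The $s$-derivative of $\mu_y(\xi_A)^2$ is $(G^+)''(0)$. By Cauchy's estimate, its modulus is at most $C\mu_y(\xi_A)^2G^+(0)$. Moreover $\int_{-1}^1(G^+(0)+G^-(0))\,ds=E(A)$. Integrating gives
$$\mu_z(\xi_A)\le e^{CE(A)}\mu_{z_A+sz_{A^c}}(\xi_A)\qquad(|s|\le1).\tag{10}$$

Since $\mathcal C$ is closed under decreasing coordinates, a radius admissible for $(z,\xi)$ is admissible for $(z_{(b)},\xi_{(b)})$. Lemma 6(a) gives $\mu_{z_{(b)}}(\xi_{(b)})\le C\mu_z(\xi)$. With (10) at $s=0$, this gives
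$$\mu_z\le M\le C\mu_z.$$

Next we show that
$$N_{\mathbf 1}(\xi)\le\mu_z(\xi)\le Ce^{CE(\sigma)}\big(N_\sigma(\xi)+|\theta|\big),\tag{11}$$
where $|\theta|$ is the Euclidean norm. By (3), $z_j\Phi_j(-z)\le d$. Since $m_j=z_j\Phi_j(z)-z_j\Phi_j(-z)$, we have
$$m_j\le z_j\Phi_j(z),\qquad z_j\Phi_j(\sigma z)\le m_j+d .$$
Also by (3), $\partial^2_{\xi_{A^c}}\Phi(\sigma z)\le d|\theta|^2$. The case $A=\emptyset$ gives the left inequality in (11).

Writing $\xi_A=\sigma\xi+\xi_{A^c}$, the same bounds give $\mu_{\sigma z}(\xi_A)\le C(N_\sigma(\xi)+|\theta|)$. Likewise $\mu_{-\sigma z}(\xi_{A^c})\le C(N_\sigma(\xi)+|\theta|)$. The right inequality in (11) follows from (10) at $s=-1$, applied to $A$ and to $A^c$.

Since $|\xi|_*^2\ge\sum(a_j+1)\theta_j^2$, both $|\theta|$ and $N_{\mathbf 1}(\xi)$ are $o(1)|\xi|_*$. So (11) with $\sigma=\mathbf 1$ proves the first part of (9).

For the second part, suppose $m_j\le1$ and put $\nu=\|z_je_j\|_{\sigma z}$. For $0\le t\le2$ write
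$$\psi(t)=\phi(\sigma z-t\sigma_jz_je_j)=\psi(0)-\sum_i\log(1-t\lambda_i),\qquad\sum_i\lambda_i^2=\nu^2 .$$
The function $\phi_j$ is odd and nondecreasing on $[-z,z]$, so $|\psi'|\le m_j$. Hence
$$m_j\ge\frac{\psi'(2)-\psi'(0)}2=\sum_i\frac{\lambda_i^2}{1-2\lambda_i}\ge\frac{\nu^2}{1+2\nu},$$
and so $\nu\le3\sqrt{m_j}$.

Split $\xi=\xi'+\xi''$, where $\xi''$ is the part on $\{j:m_j\le1\}$. The last bound shows that $N_{\mathbf 1}(\xi'')$ and $N_\sigma(\xi'')$ are at most $CN_\sigma(\xi)$. Hence also $N_\sigma(\xi')\le CN_\sigma(\xi)$. For $\xi'$, the term $|\theta|$ in (11) is at most $N_\sigma(\xi')$. This completes the proof of (9).

### Step 4. Interactions between blocks at real points

Let $U=\{z+\xi:\xi\in\Xi,\ M(\xi)\le\frac14\}$. A point $y=z+\xi\in U$ equals $z[\tilde\xi]$, where $\tilde\theta_j=\theta_j-\theta_j^2/(1+\theta_j)$. Since $\Phi_{jj}\le\Phi_j^2$, we have $\mu_z(z_je_j)\le d+z_j\Phi_j(z)$. Therefore
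$$M(\tilde\xi)\le M(\xi)+2M(\xi)^2<\tfrac12 .$$
Let $A,B$ be disjoint unions of blocks. By Lemma 6(a), $z[s\tilde\xi_A+t\tilde\xi_B]\in\mathcal C_+$ for $|s|,|t|\le2$. In particular $U\subset\mathcal C_+$.

With $g=\partial_{y_B}\Phi$, the derivative in the direction of the vector $y_B$, we have
$$I_{A,B}(y;0)=\int_{-1}^1\big(g(y_A+sy_B)-g(-y_A+sy_B)\big)\,ds .$$
Apply Lemma 6(b) to $\tilde\xi_A$ at the point $z_A+sy_B$, with $\varrho=2$ and $t=1$. It allows us to replace $y_A$ by $z_A$ at the cost of a constant factor. Doing the same for $B$ gives
$$I_{A,B}(y;0)\le CI_{A,B}(z;0)\qquad(y\in U).\tag{12}$$

Let $K_{bc}$ be the supremum of $I_{B_b,B_c}(y;v)$ over $y\in U$ and all allowed $v$. By Step 2 and (12),
$$K_{bc}\le CE(B_b)\le C_0/\eta$$
for a fixed $C_0>0$. Define $w$ and $D$ by (5). Whenever $y\in U$ and $-y\le y'\le y''\le y$, Lemma 5 applies with these $K_{bc}$ to
$$f(t)=\Phi\Big(y'+\sum_bt_b(y''-y')_{(b)}\Big).$$

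Put $\hat\phi_S(y)=2^{-r}\sum_{\tau\in\mathbb G}\tau^S\phi(\tau y)$. We claim that
$$|\hat\phi_S(\sigma y)|\le Cw(S)\qquad(S\ne\emptyset,\ y\in U,\ \sigma\in\{\pm1\}^k),\tag{13}$$
$$\hat\phi_{bc}(z)\ge0,\qquad K_{bc}\le C\hat\phi_{bc}(z)+CD_{bc}.\tag{14}$$

For odd $|S|$, the left side of (13) vanishes. For even $|S|$, $\hat\phi_S(\sigma y)$ is a fixed linear combination of iterated differences of $\Phi$, taken between $-(\sigma y)_{(b)}$ and $(\sigma y)_{(b)}$ for each $b\in S$. Compare both endpoints with $y_{(b)}$. This writes each difference as a difference of two increments in nonnegative directions. Lemma 5(a) now gives (13).

For (14), note that every allowed $v$, including $0$, lies below the top corner of its box. Two applications of Lemma 5(b), passing through that corner, compare any two values of $v$. Together with (12), this gives, for all allowed $v,v'$,
$$\begin{aligned}I_{B_b,B_c}(y;v)&\le CI_{B_b,B_c}(y;0)+CD_{bc}\\&\le CI_{B_b,B_c}(z;0)+CD_{bc}\le CI_{B_b,B_c}(z;v')+CD_{bc}.\end{aligned}$$
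Since $2\hat\phi_{bc}(z)$ is an average of numbers $I_{B_b,B_c}(z;v')$, this proves (14).

### Step 5. Interactions on the contour

For a function $f=\sum_S\hat f_S\tau^S$ on $\mathbb G$, put $\|f\|_w=\sum_S|\hat f_S|/w(S)$. Here $0/0=0$, and a nonzero number divided by $0$ is $\infty$. This norm is submultiplicative and translation invariant, and it dominates the maximum norm. It also satisfies
$$\|1/f\|_w\le\frac{\|f\|_w^{2^r-1}}{\min|f|^{2^r}},\qquad\|e^f\|_w\le C(1+\|f\|_w)^{2^r}\max|e^f|.\tag{15}$$
The first bound holds because the product of all translates of $f$ is constant. The second is the Gelfand–Shilov argument. Express $e^f$ by Newton interpolation of $\exp$ at the $2^r$ values of $f$. By the Hermite–Genocchi formula, each divided difference has modulus at most $\max|e^f|$.

Fix $\sigma$ and $\xi\in\Xi\setminus\{0\}$, and write $M=M(\xi)$. Consider
$$R_t(\tau)=R\big(\tau\sigma(z+t\xi)\big)/R(\sigma z),$$
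a polynomial in $t$ of degree at most $2d$. For real $|t|\le1/(4M)$, (3) gives $R_t(\mathbf 1)\le4^d$. Exponentiating (13) then gives $\|R_t\|_w\le C$. By Lagrange interpolation, the coefficient of $t^j$ has norm at most $CM^j$.

On the segment from $t=0$ to $t=\mathrm i$, (4) and (13) give $|R_t(\tau)|\ge R_0(\tau)\ge1/C$. By (15), $\|\partial_tR_t/R_t\|_w\le CM(1+M)^C$ on this segment. Integrating along it gives
$$|\hat\phi_S(\sigma\zeta)-\hat\phi_S(\sigma z)|\le CM(1+M)^Cw(S).\tag{16}$$

Now let $W$ be the weight (5) formed from $\kappa_{bc}=\eta K_{bc}/C_0\in[0,1]$. The bounds (15) also hold for $W$. A graph whose odd-degree set is $S$ has at least $|S|/2$ edges, so
$$W(S)\ge(\eta/C_0)^{|S|/2}w(S).\tag{17}$$
Define
$$X_{\sigma,\xi}(\tau)=\eta\big(\phi(\tau\sigma\zeta)-\phi(\sigma\zeta)\big)=\eta\sum_{S\ne\emptyset}\hat\phi_S(\sigma\zeta)(\tau^S-1).$$
By (13), (16) and (17),
$$\|X_{\sigma,0}\|_W\le C,\qquad\|X_{\sigma,\xi}-X_{\sigma,0}\|_W\le CM(1+M)^C.\tag{18}$$

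### Step 6. Positivity

The coset $\sigma\mathbb G$ contributes $2^r\sigma^aY_\sigma(\xi)$ to the integrand of (8), where
$$Y_\sigma(\xi)=\Pi(\xi)\,e^{\eta(\phi(\sigma\zeta)-\phi(z))}\,[\tau^T]e^{X_{\sigma,\xi}} .$$
If $W(T)=0$, then every $Y_\sigma$ vanishes by (18), contradicting (8). So $W(T)>0$.

*Tails and nontrivial cosets.* By (4), (9), (15) and (18), there is a constant $C_1$ such that
$$\frac{|Y_\sigma(\xi)|}{W(T)}\le C(1+|\xi|_*)^{C_1}\max_{\sigma'\in\sigma\mathbb G}e^{-\eta E(\sigma')}\big(1+\|\sigma'\xi\|_{\sigma'z}^2\big)^{-\eta/2}|\Pi(\xi)| .$$
Fix $H$ with $2H\ge C_1+l+1$. Eventually $\eta\ge2H$ and $a_j+1\ge2H$ for all $j\le l$. By Bernoulli's inequality and (9), the product of the last two factors is then at most
$$\big(1+\eta N_{\sigma'}(\xi)^2/(2H)\big)^{-H}\le Ce^{CE(\sigma')}(1+|\xi|_*)^{-2H}.$$
Therefore
$$\frac{|Y_\sigma(\xi)|}{W(T)}\le C(1+|\xi|_*)^{-l-1}\max_{\sigma'\in\sigma\mathbb G}e^{-(\eta-C)E(\sigma')}.\tag{19}$$
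Use linear coordinates on $\Xi$ in which $|\cdot|_*$ is the standard norm. This changes (8) by a positive factor. In these coordinates, (19) gives a fixed integrable majorant for every coset. It also shows that $\int|Y_\sigma|/W(T)\to0$ for $\sigma\notin\mathbb G$.

*The trivial coset.* Let $|\xi|_*$ stay bounded. By (4) and (7), the linear terms in the exponent cancel and the cubic remainders tend to zero. Hence
$$\Pi(\xi)e^{\eta(\phi(\zeta)-\phi(z))}=e^{-|\xi|_*^2/2}+o(1).$$
By (9) and (18), $\|X_{\mathbf 1,\xi}-X_{\mathbf 1,0}\|_W\to0$. By (13) and (17), the terms of $X_{\mathbf 1,0}$ with $|S|\ge4$ have $W$-norm $O(1/\eta)$. Put $J_{bc}=\eta\hat\phi_{bc}(z)\in[0,C]$. We conclude that
$$\frac{Y_{\mathbf 1}(\xi)}{W(T)}=e^{-|\xi|_*^2/2}\,\frac{Z}{W(T)}+o(1),\qquad Z=[\tau^T]\exp\sum_{b<c}J_{bc}(\tau_b\tau_c-1).\tag{20}$$

*A lower bound on $Z$.* Let $\Gamma$ be a graph attaining the maximum that defines $W(T)$. For $bc\in\Gamma$ and $h\ne b,c$,
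$$W(T)\ge W(T\triangle\{b,c\})\,W(bh)W(hc)\ge\frac{W(T)}{\kappa_{bc}}\Big(\frac\eta{C_0}\Big)^2w(bh)w(hc).$$
Thus $D_{bc}\le CK_{bc}/\eta$. By (14), $J_{bc}\ge\kappa_{bc}/C$ for every $bc\in\Gamma$. All the $J_{bc}$ are nonnegative, so expanding the exponential gives
$$Z\ge e^{-\sum_{b<c}J_{bc}}\prod_{bc\in\Gamma}J_{bc}\ge W(T)/C .$$

By (19), (20) and dominated convergence, the integral (8), taken in the new coordinates and divided by $2^rW(T)$, equals
$$(2\pi)^{l/2}\,Z/W(T)+o(1).$$
This is eventually positive, contradicting (8). Theorem 1 follows. ∎

## 6. The coefficient-wise GKS conjecture fails for $O(N)$

Take two independent configurations of independent uniform spins in $\mathbb S^{N-1}$ on a finite set of sites. For a monomial $O$ in the inner products of the spins, write $O$ and $O'$ for its values in the two configurations. The general Ginibre inequalities are
$$\mathbb E\prod_{i=1}^m(O_i+\varepsilon_iO_i')\ge0\qquad(\varepsilon_i=\pm1).\tag{21}$$
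The coefficient-wise GKS 2 inequalities (CGKS 2) are the cases with exactly two minus signs [1, §1]. Sylvester [9] showed that for every $N\ge3$ some instance of (21) fails. Conjecture 1.1 of [1] asserts that CGKS 2 nevertheless holds.

**Proposition 7.** *For the $O(N)$ model, CGKS 2 on $p+2$ sites implies all the inequalities (21) on $p$ sites. Hence CGKS 2 fails for every $N\ge3$.*

*Proof.* If the number of minus signs is odd, the left side of (21) vanishes by exchanging the two configurations. So assume it is even.

Add two new sites, and let $s$ be the inner product of their spins. For every integer $h\ge0$, CGKS 2 gives
$$\mathbb E\Big[(s^2+s'^2)^h(s-s')^2\prod_{\varepsilon_i=1}(O_i+O_i')\prod_{\varepsilon_i=-1}(sO_i+s'O_i')\Big]\ge0 .$$
The pair $(s,s')$ is independent of the original spins. Its law, reweighted by $(s^2+s'^2)^h$ and normalized, converges to the uniform law on $\{\pm1\}^2$ as $h\to\infty$. In the limit only $s'=-s$ contributes. The normalized expectation therefore tends to twice the left side of (21). ∎

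This argument uses the multi-spin monomials that the conjecture allows. It does not decide the usual second Griffiths inequality for pair interactions, or the $\mathbb{CP}^{N-1}$ case.

## References

1. A. Abdesselam, *Non-Abelian correlation inequalities and stable determinantal polynomials*, arXiv:2207.07603.
2. J. Borcea, P. Brändén, T. M. Liggett, *Negative dependence and the geometry of polynomials*, J. Amer. Math. Soc. 22 (2009).
3. P. Brändén, *Polynomials with the half-plane property and matroid theory*, Adv. Math. 216 (2007).
4. P. Brändén, *Obstructions to determinantal representability*, Adv. Math. 226 (2011).
5. Y.-B. Choe, J. G. Oxley, A. D. Sokal, D. G. Wagner, *Homogeneous multivariate polynomials with the half-plane property*, Adv. Appl. Math. 32 (2004).
6. L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959).
7. J. Ginibre, *General formulation of Griffiths' inequalities*, Comm. Math. Phys. 16 (1970).
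8. A. D. Scott, A. D. Sokal, *Complete monotonicity for inverse powers of some combinatorially defined polynomials*, Acta Math. 213 (2014).
9. G. S. Sylvester, *The Ginibre inequality*, Comm. Math. Phys. 73 (1980).
10. D. G. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011).
11. D. Wei, *Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity*, arXiv:2609.31592.
12. P. Zinn-Justin, *Jucys–Murphy elements and Weingarten matrices*, Lett. Math. Phys. 91 (2010).
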